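\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\res}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
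\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exterior and Symmetric Powers of Modules for the Klein Four Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed formulas for the exterior and symmetric powers of every module for the Klein four group in characteristic 2. We also determine these powers for every finite group with Klein four Sylow 2-subgroups. Earlier complete results concern groups with only finitely many indecomposable modules.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Our purpose is to decompose all the exterior and symmetric powers of all the modular representations of the smallest non-cyclic group. Let $G\cong C_2\times C_2$ and let $k$ be an algebraically closed field of characteristic 2. There are infinitely many indecomposable $kG$-modules: the free module $kG$, the Heller translates $\Omega^n=\Omega^nk$ of dimension $2|n|+1$ for $n\in\Z$, and the modules $V_{n,\mu}$ of dimension $2n$ for $n\ge1$ and $\mu\in\PP^1(k)$. We call $\mu$ \emph{rational} if $\mu\in\PP^1(\F_2)$. The three modules $V_{1,\mu}$ with $\mu$ rational are the transitive permutation modules of dimension 2, and we write $P$ for their sum.

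We work with the series
\[
\lambda_t(V)=\sum_{r\ge0}\Lambda^r(V)t^r,\qquad \sigma_t(V)=\sum_{r\ge0}S^r(V)t^r,
\]
whose coefficients lie in the Green ring. The symbol $=_{\proj}$ denotes equality modulo projective modules.

\begin{theorem}\label{ext}
Write $n=2q+\eps$ with $q\ge0$ and $\eps\in\{0,1\}$. Then
\[
\lambda_t(\Omega^{\pm n})=_{\proj}(1+\Omega^{\pm n}t)(1+\Omega^{\mp1}t^2)^n,
\]
and for $n\ge1$ and every $\mu$ we have
\[
\lambda_t(V_{n,\mu})=_{\proj}(1+\Omega t^2)^q(1+t^2)^\eps(1+\Omega^{-1}t^2)^q+V_{n,\mu}\,t(1+t^2)^{n-1}.
\]
\end{theorem}

For the symmetric powers, put $\beta_{2q+\eps}=(1+t^2)^q(1+\Omega t^2)^\eps(1+\Omega^2t^2)^q$.

\begin{theorem}\label{sym}
For $n\ge0$ we have
\[
\sigma_t(\Omega^n)=_{\proj}(1+\Omega^nt)(1-t^2)^{-n-1}.
\]
For $n\ge1$ we have
\[
(1-t^4)^n\sigma_t(\Omega^{-n})=_{\proj}(1+\Omega^2t^2)^{n-1}\Bigl(1+\Omega^{-n}t+P\frac{t^2}{1-t}\Bigr).
\]
If $\mu$ is not rational then
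\[
(1-t^4)^n\sigma_t(V_{n,\mu})=_{\proj}\beta_n+V_{n,\mu}\,t(1+t^2)^{n-1},
\]
and if $\mu$ is rational then
\[
(1-t^4)^n\sigma_t(V_{n,\mu})=_{\proj}(1+t^2)\beta_{n-1}+(1+t^2)^{n-1}\Bigl(V_{n,\mu}\,t+V_{1,\mu}\frac{t^2+t^3}{1-t}\Bigr).
\]
\end{theorem}

Since $\Omega^i\Omega^j=_{\proj}\Omega^{i+j}$ and $\Omega V_{n,\mu}=_{\proj}V_{n,\mu}$, these formulas display the indecomposable summands directly. The number of free summands follows from the dimension. The powers of $kG$ are permutation modules, both series turn direct sums into products, and the tensor products of $kG$-modules are known. So the two theorems cover every $kG$-module.

We prove the corresponding formulas for the alternating group $A_4$ at the same time. By Conlon's induction theorem, this settles the problem for every finite group with Klein four Sylow 2-subgroups, for example $\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod 8$. We also obtain the Hilbert series of the ring of invariants of any $kG$-module.

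Almkvist and Fossum \cite{AF} found the exterior and symmetric powers for cyclic groups of prime order, and Hughes and Kemper \cite{HK} studied groups with a Sylow subgroup of prime order. For cyclic $p$-groups, Symonds \cite{Sy} reduced symmetric powers to exterior powers. Himstedt and Symonds \cite{HS} then gave a complete recursion for cyclic 2-groups, extending the formula of Gow and Laffey \cite{GL} for $\Lambda^2$. All of these groups have finite representation type.

Beyond finite type much less is explicit. Karagueuzian and Symonds \cite{KS} proved that, over a finite field, only finitely many indecomposable modules occur in $S(V)$. Elmer \cite{El} studied the symmetric powers of a special family of modules for elementary abelian groups, and Sezer and Shank \cite{SS} studied the rings of invariants of the indecomposable $kG$-modules. As far as we know, the powers of all modules have not previously been determined for any group of infinite representation type. We do not solve the problem for any other non-cyclic 2-group. Since $V\otimes V'$ is a summand of $\Lambda^2(V\oplus V')$, a solution would include the decomposition of tensor products, which to our knowledge is open for all of those groups.

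The proof replaces a module $M$ by a coherent sheaf $\cH(M)$ on the projective line, which determines $M$ up to projective summands. This is a case of the Bernstein--Gelfand--Gelfand correspondence \cite{BGG}; see also \cite{BP}. We filter $\Lambda(V)$ and $S(V)$ by powers of the radical of $V$. To first order the group then acts by derivations, and the resulting homology is computed in the same way as in Cartier's isomorphism \cite{Ca}. For exterior powers nothing more happens. For symmetric powers the next differential is a Koszul differential on the squares of the generators, and its coefficients vanish at the rational points. We rule out all further differentials, and all extensions, by restricting to the subgroups of order 2. The removal of norms, and the idea of combining a Koszul complex on squares with restriction to subgroups, come from \cite{Sy,HS}.

\section{Filtered Complexes}
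\label{sec:filt}

Let $\PP$ be the projective line of a two-dimensional $k$-vector space on which a group $C$ of odd order acts linearly. By a sheaf we mean a $C$-equivariant coherent sheaf on $\PP$, and maps of sheaves commute with $C$. For Theorems~\ref{ext} and~\ref{sym} one may take $C=1$. We ignore $C$ in local calculations.

Write $\cF|_\mu$ for the fibre of $\cF$ at a point $\mu$, and put
\[
h_\mu(\cF)=2\dim\cF|_\mu-\rk\cF .
\]
A sheaf is \emph{semisimple} if, on forgetting $C$, it is a direct sum of skyscraper sheaves of length one.

\begin{definition}
A \emph{filtered differential sheaf} is a finite direct sum $\cM=\bigoplus_w\cM^w$ with a map $D=D_1+D_2+\cdots:\cM\to\cM(1)$ such that $D^2=0$ and $D_s$ raises the \emph{weight} $w$ by $s$. Its homology is $H(\cM)=\ker D/D(\cM(-1))$.
\end{definition}

The subsheaves $\bigoplus_{w'\ge w}\cM^{w'}$ give a spectral sequence with differentials $d_s:\cE_s^w\to\cE_s^{w+s}(1)$. The page $\cE_2$ is the homology of $D_1$, and $d_2$ is induced by $D_2$. The $\cE^w_\infty$ are the quotients of a filtration of $H(\cM)$ in which the highest weight occurs as a subsheaf.

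\begin{lemma}\label{la:degen}
Suppose that, for some $s$ and $w_0$:
\begin{enumerate}
\item[(a)] $\cE_s^w=0$ for $w<w_0$, and $\cE_s^w$ is semisimple for $w>w_0$;
\item[(b)] $h_\mu(H(\cM))=\sum_wh_\mu(\cE_s^w)$ whenever $\mu$ is in the support of some $\cE_s^w$ with $w>w_0$.
\end{enumerate}
Then $H(\cM)\cong\bigoplus_w\cE_s^w$. In particular, this holds if $\cE_s$ is concentrated in a single weight.
\end{lemma}

\begin{proof}
Put $\cF=H(\cM)$. The differentials from $d_s$ onwards can only have non-zero targets in weights greater than $w_0$. These targets are torsion, so $\rk\cF=\rk\cE_s^{w_0}$. Over a discrete valuation ring, the number of generators of a module is subadditive in extensions and does not increase on passing to a subquotient. Hence
\[
\dim\cF|_\mu\le\sum_w\dim\cE_\infty^w|_\mu\le\sum_w\dim\cE_s^w|_\mu ,
\]
and (b) says that equality holds at the points concerned. The number of generators of a semisimple module is its length, so $\cE_\infty^w=\cE_s^w$ for $w>w_0$. Thus all these differentials vanish and $\cE_\infty=\cE_s$.

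Let $\cN\subseteq\cF$ be the non-zero piece of highest weight, and suppose that this weight exceeds $w_0$. The equality above forces $\dim\cF|_\mu=\dim\cN|_\mu+\dim(\cF/\cN)|_\mu$. So $\cN$ injects into the semisimple sheaf $\bigoplus_\mu\cF|_\mu$, where $\mu$ runs over the support of $\cN$. This gives a retraction $\cF\to\cN$, which we can average over $C$. Now repeat the argument with $\cF/\cN$.
\end{proof}

The page $\cE_2$ will be found by the following local calculation.

\begin{lemma}\label{la:local}
Let $R$ be a discrete valuation ring containing $k$. Let
\[
N=N_0\oplus\bigoplus_{i=1}^l(Ry_i\oplus Rx_i)
\]
be a free $R$-module with an endomorphism $d$ such that $d^2=0$, $dN_0\subseteq N_0$ and $dy_i=x_i$. Extend $d$ to derivations of $\Lambda(N)$ and $S(N)$. Then multiplication gives isomorphisms
\begin{align*}
H(\Lambda(N))&\cong H(\Lambda(N_0))\otimes_R\Lambda_R(x_1y_1,\dots,x_ly_l),\\
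H(S(N))&\cong H(S(N_0))\otimes_RR[y_1^2,\dots,y_l^2].
\end{align*}
If $N_0=Ry_0\oplus Rx_0$ and $dy_0=cx_0$ with $0\ne c\in R$, then
\[
H(\Lambda(N_0))=R\oplus(R/c)x_0\oplus Rx_0y_0,\qquad H(S(N_0))=R[y_0^2]\otimes_RR[x_0]/(cx_0).
\]
\end{lemma}

\begin{proof}
In the exterior algebra $d(x_0y_0)=0$. In the symmetric algebra $d(y_0^{2i}x_0^j)=0$ and $d(y_0^{2i+1}x_0^j)=cy_0^{2i}x_0^{j+1}$. This proves the last two formulas.

When $c=1$ the same calculation shows that each of the two algebras is the direct sum of its homology, with zero differential, and a contractible summand. The tensor product of a contractible differential module with any other is contractible, and the first two formulas follow.
\end{proof}

\section{Modules for the Klein Four Group}
\label{sec:klein}

Let $G=\langle g_1,g_2\rangle$, put $X=g_1-1$ and $Y=g_2-1$, and let $J$ be the radical of $kG$. Then $J^2=kXY$, and every element of $J$ has square 0. Take $\PP=\PP(J/J^2)$, with coordinates $(a:b)$ for the line spanned by $aX+bY$. The rational points are the zeros of
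\[
\Delta=ab(a+b).
\]
Each rational point $\mu$ is spanned by $g-1$ for a generator $g$ of a subgroup $G_\mu$ of order 2.

Let $C$ be either trivial or of order 3, acting faithfully on $G$, and put $A=G\rtimes C$. Thus $A$ is $G$ or $A_4$. The group $C$ acts on $J/J^2$ with determinant 1 and fixes $\Delta$. If $|C|=3$ then it permutes the rational points transitively and has two fixed points on $\PP$.

We recall the classification of the indecomposable $kG$-modules \cite{Ba}, \cite[Section 4.3]{Be}. A non-projective indecomposable $V$ is killed by $J^2$. Put $W=JV$ and $U=V/W$. Then $V$ is determined by the \emph{pencil} of maps $aX+bY:U\to W$, which we regard as a map of sheaves
\[
\delta:U\otimes\cO(-1)\to W\otimes\cO .
\]
There are three possibilities.
\begin{itemize}
\item $V=\Omega^n$ with $n\ge0$. Here $\dim U=n+1$, $\dim W=n$ and $\delta$ is surjective.
\item $V=\Omega^{-n}$ with $n\ge1$. Here $\dim U=n$, $\dim W=n+1$ and $\delta$ is injective on every fibre.
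\item $V=V_{n,\mu}$. Here $\dim U=\dim W=n$ and $\coker\delta\cong\cO/\pi^n$, where $\pi$ is a local parameter at $\mu$.
\end{itemize}
In the last two cases $\delta$ is injective, and we speak of an \emph{injective pencil}.

The tensor products are given in \cite{Ba,Co1}. Modulo projectives, in addition to the rules in the introduction, $V_{m,\mu}V_{n,\nu}=0$ for $\mu\neq\nu$ and $V_{m,\mu}V_{n,\mu}=2V_{\min(m,n),\mu}$. The one exception is that $V_{1,\mu}^2=V_{2,\mu}$ when $\mu$ is not rational. Counting the subsets and monomials fixed by each subgroup gives
\[
\lambda_t(kG)=_{\proj}1+Pt^2+t^4,\qquad (1-t^4)\,\sigma_t(kG)=_{\proj}1+P\frac{t^2}{1-t^2}.
\]

Suppose that $|C|=3$. By Clifford theory, an indecomposable $kA$-module is either one of the three extensions of a $C$-stable indecomposable $kG$-module, or is induced from $V_{n,\mu}$ for a point $\mu$ not fixed by $C$. The three extensions differ by characters of $C$.

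Choose a $C$-stable complement to $J^2$ in $J$, and identify it with $J/J^2$. Its elements have the form $aX+bY+\ell(a,b)XY$ with $\ell$ linear. Their action on a $kA$-module $M$ defines a map $D:M\otimes\cO\to M\otimes\cO(1)$ with $D^2=0$. Let $\cH(M)$ be its homology.

\begin{lemma}\label{la:H}
Let $M$ and $M'$ be $kA$-modules.
\begin{enumerate}
\item[(a)] $\cH$ vanishes on projectives, and $\cH(\Omega M)\cong\cH(M)(-1)$.
\item[(b)] $\cH(\Omega^n)\cong\cO(-n)$ for $n\in\Z$, and $\cH(V_{n,\mu})\cong\cO/\pi^n$.
\item[(c)] If $\cH(M)\cong\cH(M')$ then $M=_{\proj}M'$.
\item[(d)] If $\mu$ is rational, then $h_\mu(\cH(M))$ is the number of trivial summands of $M\res_{G_\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A projective module is free over $k[u]/(u^2)$ for each $u\in J\setminus J^2$, so its complex is exact on every fibre. The rest of (a) follows from the long exact sequence in homology, and it gives the first part of (b). For an injective pencil we have $\cH(V)=\coker\delta$, which gives the second part.

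For (c), it is enough, by the Krull--Schmidt theorem, to check that the non-projective indecomposables give pairwise non-isomorphic indecomposable sheaves. For $C=1$ this is (b). For $|C|=3$, the three extensions of a stable module are distinguished by the action of $C$ on the one-dimensional fibre at a fixed point in the support. An induced module gives a sheaf that is locally $\cO/\pi^n$ along one free orbit, and this sheaf is indecomposable.

In (d), both numbers are 1 for $\Omega^n$, are 2 for $V_{n,\mu}$, and are 0 for the other indecomposable $kG$-modules.
\end{proof}

We write $M^{(1)}$ and $M^{(2)}$ for the first and second Frobenius twists of a vector space or $kC$-module $M$. If $\cF$ is a sheaf, then squaring turns a linear map $M\to H^0(\cF)$ into a map $M^{(1)}\otimes\cO\to S^2\cF$.

\begin{lemma}\label{la:split}
Let $\cQ$ be a sheaf that is isomorphic to $\cO/\pi^n$ on forgetting $C$. For $0\le m\le n$, let $\cB_m(\cQ)$ be the kernel of the squaring map
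\[
H^0(\cQ)^{(1)}\otimes\cO\to S^2\cQ/\pi^mS^2\cQ .
\]
If $m=2q+\eps$ with $\eps\in\{0,1\}$ then, on forgetting $C$,
\[
\cB_m(\cQ)\cong\cO^{\,n-q-\eps}\oplus\cO(-1)^\eps\oplus\cO(-2)^q .
\]
\end{lemma}

\begin{proof}
We may assume that $m\geq1$. Choose coordinates $s_0,s_1$ on $\PP$ with $\pi=s_1/s_0$, and a generator $\xi$ of $\cQ$. The elements $\zeta_j=(\pi^j\xi)^{(1)}$, for $0\le j<n$, form a basis of $H^0(\cQ)^{(1)}$, and $\zeta_j$ maps to $\pi^{2j}\xi^2$. Put $p=q+\eps$. The $n$ homogeneous elements
\begin{equation}\label{eq:basis}
s_1^2\zeta_j+s_0^2\zeta_{j+1}\ \ (0\le j<p-1),\qquad s_1^{2-\eps}\zeta_{p-1},\qquad \zeta_j\ \ (p\le j<n)
\end{equation}
lie in the kernel. Their matrix is triangular, with determinant $s_1^m$. They therefore span a subsheaf of colength $m$, which is also the colength of the kernel. Exactly $q$ of them have degree 2, and $\eps$ of them have degree 1.
\end{proof}

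If we choose $s_0$, $s_1$ and $\xi$ to be eigenvectors for $C$, then so are the elements (\ref{eq:basis}). Thus the proof also gives the equivariant decomposition.

\section{Main Theorem}
\label{sec:main}

Until the end of Section~\ref{sec:degen}, $V$ is a $kA$-module whose restriction to $G$ is indecomposable and not projective. We choose a $C$-stable complement to $W$ in $V$ and identify it with $U$.

Suppose that the pencil is injective. Put $n=\dim U$ and $\cC=\cH(V)=\coker\delta$. Since $\cO(-1)$ has no cohomology, $W=H^0(\cC)$. For $z\in U$ we have $aXz+bYz=0$ in $\cC(1)$. As $a$ and $b$ have no common zero, there is a unique section $\eta(z)$ of $\cC(-1)$ with
\[
Xz=b\,\eta(z),\qquad Yz=a\,\eta(z).
\]
The map $\eta:U\to H^0(\cC(-1))$ is injective, so it is bijective by dimension. It commutes with $C$, because $C$ has determinant 1 on $J/J^2$. Also $\eta(U)$ generates $\cC(-1)$, because $W=XU+YU$. Define
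\begin{equation}\label{eq:phi}
\phi:U^{(1)}\otimes\cO\to(S^2\cC)(1),\qquad z^{(1)}\mapsto a(Xz)^2+b(Yz)^2=\Delta\,\eta(z)^2 .
\end{equation}
Let $\cZ_{i,j}$ be the homology, at the term $\Lambda^i(U^{(1)})\otimes S^j\cC$, of the Koszul complex of $\phi$:
\[
\cdots\to\Lambda^i(U^{(1)})\otimes S^j\cC\to\Lambda^{i-1}(U^{(1)})\otimes(S^{j+2}\cC)(1)\to\cdots .
\]
Here $S^0\cC=\cO$. We also need the two vector bundles
\[
\cA=\ker\bigl(W^{(1)}\otimes\cO\to S^2\cC\bigr)(1),\qquad \cB=\ker\phi .
\]
Finally, put $\bar U=U$ if $V\res_G=\Omega^{-n}$. If $V\res_G=V_{n,\mu}$, let $\bar U$ be a $C$-stable complement in $U$ to the one-dimensional kernel of $\delta|_\mu$.

Theorems~\ref{ext} and~\ref{sym} will be deduced from the following result, which also keeps track of the action of $C$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] (Surjective pencils) If $V\res_G=\Omega^n$ with $n\ge0$, then
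\[
\cH(S^{2j}V)\cong S^j(U^{(1)})\otimes\cO,\qquad\cH(S^{2j+1}V)\cong S^j(U^{(1)})\otimes\cH(V).
\]
\end{enumerate}
In the remaining parts the pencil of $V$ is injective.
\begin{enumerate}
\item[(b)] (Exterior powers) We have
\[
\cH(\Lambda^{2j}V)\cong\Lambda^j\cA,\qquad\cH(\Lambda^{2j+1}V)\cong\Lambda^j(\bar U^{(1)})\otimes\cC(-j).
\]
\item[(c)] (Periodicity) There is a graded $kA$-submodule $T$ of $S(V)$ such that $S(V)\cong S(U^{(2)})\otimes T$, where $U^{(2)}$ is placed in degree 4 and $G$ acts trivially on it.
\item[(d)] (Degeneration) For each $r\ge0$ we have $\cH(T^r)\cong\bigoplus_{2i+j=r}\cZ_{i,j}$.
\end{enumerate}
\end{theorem}

The proof occupies the next four sections, and uses the following notation. Give $U$ weight 0 and $W$ weight 1, and extend the weights multiplicatively to $\Lambda(V)$ and $S(V)$. On these algebras $X$ acts as the derivation extending $X|_V$ plus terms that raise the weight by at least 2. The same holds for $Y$, and $XY$ raises the weight by at least 2. So if $M$ is $\Lambda^rV$ or $S^rV$, then $M\otimes\cO$ is a filtered differential sheaf, and $D_1$ is the derivation $d$ extending $\delta$. We write $\cE_s(M)$ for the pages of its spectral sequence. Since $d$ is a derivation, $\cE_2(\Lambda(V))$ and $\cE_2(S(V))$ are sheaves of graded algebras.

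For local calculations, let $R$ be the local ring of $\PP$ at a point, and trivialize $\cO(1)$ there. By the theory of elementary divisors, $V\otimes R$ has the form in Lemma~\ref{la:local}, with $y_i\in U\otimes R$, $x_i\in W\otimes R$ and
\begin{equation}\label{eq:N0}
N_0=\begin{cases}Ry_0&\text{for }\Omega^n,\\ Rx_0&\text{for }\Omega^{-n},\\ Ry_0\oplus Rx_0,\quad dy_0=cx_0&\text{for }V_{n,\mu}.\end{cases}
\end{equation}
In the third case $c=\pi^n$ at $\mu$ and $c=1$ elsewhere. In the second case we put $c=0$. Thus, for an injective pencil, the stalk of $\cC$ is $(R/c)x_0$.

\section{Exterior Powers}
\label{sec:ext}

We prove part (b) of Theorem~\ref{thm:main}. By Lemma~\ref{la:local}, the even part of $\cE_2(\Lambda(V))$ is locally the exterior algebra over $R$ on the classes $x_iy_i$. The index $i=0$ is included only for $V_{n,\mu}$. The odd part is locally
\begin{equation}\label{eq:odd}
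(R/c)x_0\otimes_R\Lambda_R(x_1y_1,\dots,x_ly_l).
\end{equation}
So $\cE_2(\Lambda^{2j}V)$ is concentrated in weight $j$, and $\cE_2(\Lambda^{2j+1}V)$ in weight $j+1$. Lemma~\ref{la:degen} gives $\cH(\Lambda^rV)\cong\cE_2(\Lambda^rV)$ for all $r$. It remains to identify these sheaves globally.

Put $\cA'=\cE_2(\Lambda^2V)$. In characteristic 2, every element of positive degree in an exterior algebra has square 0. Hence multiplication gives maps $\Lambda^j\cA'\to\cE_2(\Lambda^{2j}V)$, and these are isomorphisms by the local description.

For a local section $y$ of $U\otimes\cO$, the element $y\wedge dy$ is a cycle. Multiplying $y$ by a function $f$ multiplies it by $f^2$. Its class is additive in $y$, since $y\wedge dy'+y'\wedge dy=d(y\wedge y')$. We obtain a map
\[
\kappa:U^{(1)}\otimes\cO(-1)\to\cA',
\]
given locally by $y_i^{(1)}\mapsto x_iy_i$ for $i\geq1$ and, for $V_{n,\mu}$, by $y_0^{(1)}\mapsto cx_0y_0$. In particular $\kappa$ is generically an isomorphism, and for $\Omega^{-n}$ it is an isomorphism.

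The Frobenius pullback of $\delta$, twisted by $\cO(1)$, is a map $U^{(1)}\otimes\cO(-1)\to W^{(1)}\otimes\cO(1)$. Locally it sends $y_i^{(1)}$ to $x_i^{(1)}$ and $y_0^{(1)}$ to $c^2x_0^{(1)}$. It therefore extends uniquely along $\kappa$ to an injective map on $\cA'$, with $x_iy_i\mapsto x_i^{(1)}$ and $x_0y_0\mapsto cx_0^{(1)}$. The image is $\cA$, because $S^2\cC$ is locally $(R/c)x_0^2$. This proves the formula in even degrees.

In odd degrees, $\kappa$ and multiplication give a map
\[
\Lambda^j(U^{(1)})\otimes\cC(-j)\to\cE_2(\Lambda^{2j+1}V).
\]
For $\Omega^{-n}$ it is an isomorphism, by (\ref{eq:odd}). For $V_{n,\mu}$ both sides are supported at $\mu$, where the map is surjective and its kernel is spanned by the terms involving $y_0^{(1)}$. Modulo $\pi$, the element $y_0$ spans the kernel of $\delta|_\mu$, so $U\otimes R=(\bar U\otimes R)\oplus Ry_0$. The map thus restricts to an isomorphism on $\Lambda^j(\bar U^{(1)})\otimes\cC(-j)$. This completes the proof of (b).

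\section{Periodicity}
\label{sec:per}

We now prove parts (a) and (c) of Theorem~\ref{thm:main}. Squares are cycles for $d$, and $\cE_2(V)=\cH(V)$. So there is a map of sheaves of algebras
\begin{equation}\label{eq:cartier}
S(U^{(1)})\otimes S(\cH(V))\to\cE_2(S(V)),\qquad z^{(1)}\mapsto z^2 .
\end{equation}

Suppose that $V\res_G=\Omega^n$ with $n\ge0$. By Lemma~\ref{la:local}, $\cE_2(S(V))$ is locally $R[y_0,y_1^2,\dots,y_n^2]$. This is free over $R[y_0^2,\dots,y_n^2]$ on $1$ and $y_0$. Therefore (\ref{eq:cartier}) restricts to an isomorphism from $S(U^{(1)})\otimes(\cO\oplus\cH(V))$ to $\cE_2(S(V))$. Everything has weight 0, so (a) follows from Lemma~\ref{la:degen}.

From now on the pencil is injective. In this case Lemma~\ref{la:local} shows that (\ref{eq:cartier}) is an isomorphism. The weight is the degree in $S(\cC)$.

Choose a basis $z_1,\dots,z_n$ of $U$ consisting of eigenvectors for $C$, and put $N_i=\prod_{g\in G}gz_i$. This is a $G$-invariant monic polynomial of degree 4 in $z_i$, with coefficients in $S(W)$. The $N_i$ span a $kC$-module isomorphic to $U^{(2)}$. Let $T\subseteq S(V)$ consist of the polynomials of degree at most 3 in each $z_i$. It is a $kA$-submodule, since $gz_i\in z_i+W$ for $g\in G$. Division by the $N_i$ shows that multiplication
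\[
k[N_1,\dots,N_n]\otimes T\to S(V)
\]
is an isomorphism. This proves (c).

\section{Preparation for Degeneration}
\label{sec:prep}

The submodule $T$ is graded by weight, so each $T^r$ has its own spectral sequence. In this section we compute the third page.

\begin{lemma}\label{la:E3}
The weight $j$ part of $\cE_3(T^r)$ is $\cZ_{i,j}$ if $r=2i+j$ with $i\geq0$ an integer, and is 0 otherwise.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,n\}$ put $z_I=\prod_{i\in I}z_i$. The $z_i^4$ are cycles for $d$, and $S(V)=k[z_1^4,\dots,z_n^4]\otimes T$ as a vector space. Hence
\[
\cE_2(S(V))=k[z_1^4,\dots,z_n^4]\otimes\cE_2(T).
\]
The subsheaf $\bigoplus_Iz_I^2S(\cC)$ lies in $\cE_2(T)$. Since (\ref{eq:cartier}) is an isomorphism, it generates $\cE_2(S(V))$ over $k[z_1^4,\dots,z_n^4]$. So it is the whole of $\cE_2(T)$, and we identify it with $\Lambda(U^{(1)})\otimes S(\cC)$.

Let $f\in S(W)$. Then
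\[
g_1(z_I^2f)=f\prod_{i\in I}\bigl(z_i^2+(Xz_i)^2\bigr),
\]
and similarly for $g_2$ and $Y$. On the subalgebra generated by $W$ and the $z_i^2$, both $X$ and $Y$ raise the weight by at least 2, so $XY$ raises it by at least 4. It follows that
\[
D_2(z_I^2f)=\sum_{i\in I}z_{I\setminus\{i\}}^2\bigl(a(Xz_i)^2+b(Yz_i)^2\bigr)f .
\]
By (\ref{eq:phi}), $d_2$ is the Koszul differential of $\phi$.
\end{proof}

If $V\res_G=V_{n,\mu}$, let $U'$ be the kernel of $\eta:U\to\cC(-1)|_\mu$, which has dimension $n-1$. Write $k_\mu$ for the skyscraper sheaf of length one at $\mu$.

\begin{proposition}\label{prop:koszul}
We have $\cZ_{i,0}\cong\Lambda^i\cB$. The other $\cZ_{i,j}$ are as follows.
\begin{enumerate}
\item[(a)] If $V\res_G=\Omega^{-n}$, then $\cZ_{i,1}\cong\Lambda^i\cB\otimes\cC$. For $j\ge2$, the sheaf $\cZ_{i,j}$ is semisimple, of length $\binom{n-1}{i}$ at each rational point and 0 elsewhere.
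\item[(b)] If $V\res_G=V_{n,\mu}$ with $\mu$ not rational, then $\cZ_{i,1}\cong\Lambda^i(U'^{(1)})\otimes\cC$, and $\cZ_{i,j}=0$ for $j\ge2$.
\item[(c)] If $V\res_G=V_{n,\mu}$ with $\mu$ rational, so that $C=1$, then
\[
\cZ_{i,1}\cong\tbinom{n-1}{i}\cC\oplus\tbinom{n-1}{i-1}k_\mu,\qquad\cZ_{i,j}\cong\tbinom{n}{i}k_\mu\quad\text{for }j\ge2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Work over a local ring $R$, where $S(\cC)$ becomes $Q=R[x_0]/(cx_0)$. Since $\eta(U)$ generates $\cC(-1)$, there is a basis $e_1,\dots,e_n$ of $U^{(1)}\otimes R$ such that $z^{(1)}\mapsto\eta(z)^2$ sends $e_1$ to $x_0^2$ and the other $e_i$ to 0. The Koszul complex is then the tensor product of $\Lambda_R(e_2,\dots,e_n)$, with zero differential, and the two-term complex
\[
Qe_1\xrightarrow{\ \Delta x_0^2\ }Q .
\]
Put $I=\{f\in R:\Delta f\in cR\}$. The cokernel and the kernel of this map are
\[
R\oplus(R/c)x_0\oplus\bigoplus_{j\ge2}\bigl(R/(c,\Delta)\bigr)x_0^j
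\qquad\text{and}\qquad
Ie_1\oplus\bigoplus_{j\ge1}(I/cR)x_0^je_1 .
\]
The stalk of $\cB$ is $Ie_1\oplus Re_2\oplus\dots\oplus Re_n$. So the natural map $\Lambda^i\cB\to\cZ_{i,0}$ is an isomorphism.

In case (a) we have $c=0$ and $I=0$. The natural map $\Lambda^i\cB\otimes\cC\to\cZ_{i,1}$ is then an isomorphism. The rest follows because $\Delta$ has simple zeros.

In the other cases the $\cZ_{i,j}$ with $j\ge1$ are supported at $\mu$. In case (b), $\Delta$ is a unit there, so $I=cR$ and $R/(c,\Delta)=0$. Thus $\cZ_{i,j}=0$ for $j\ge2$, and $\cZ_{i,1}$ is a direct summand of the free $R/\pi^n$-module $\Lambda^i(U^{(1)})\otimes\cC$. Its fibre is $\Lambda^i(U'^{(1)})\otimes\cC|_\mu$, since $e_2,\dots,e_n$ reduce to a basis of $U'^{(1)}$. A free $R/\pi^n$-module with a compatible action of $C$ is determined by its fibre, because $|C|$ is odd. This proves (b).

In case (c), $\Delta$ is a local parameter at $\mu$. So $I=\pi^{n-1}R$, and both $I/cR$ and $R/(c,\Delta)$ have length one. The formulas follow, using $\binom{n-1}{i}+\binom{n-1}{i-1}=\binom ni$.
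\end{proof}

\section{Degeneration}
\label{sec:degen}

We can now prove part (d) of Theorem~\ref{thm:main}. Fix $r$, and let $w_0\in\{0,1\}$ be congruent to $r$ modulo 2. By Lemma~\ref{la:E3} and Proposition~\ref{prop:koszul}, the page $\cE_3(T^r)$ satisfies hypothesis (a) of Lemma~\ref{la:degen}. Hypothesis (b) is vacuous in case (b) of the proposition. In the other two cases it must be checked at a rational point $\mu$, and we do this for all $r$ at once.

The restriction $V\res_{G_\mu}$ is a permutation module, say with $f$ fixed basis vectors and $m$ free orbits. The trivial summands of $S(V)\res_{G_\mu}$ correspond to the fixed monomials. By Lemma~\ref{la:H}(d) and periodicity,
\begin{equation}\label{eq:count}
\sum_rh_\mu(\cH(T^r))t^r=\frac{(1-t^4)^n}{(1-t)^f(1-t^2)^m}.
\end{equation}

For $\Omega^{-n}$ we have $(f,m)=(1,n)$, so (\ref{eq:count}) equals $(1+t^2)^n/(1-t)$. Here $\cB$ has rank $n-1$, and Proposition~\ref{prop:koszul}(a) gives
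\[
\sum_{i,j}h_\mu(\cZ_{i,j})t^{2i+j}=(1+t^2)^{n-1}\Bigl(1+t+\frac{2t^2}{1-t}\Bigr)=\frac{(1+t^2)^n}{1-t}.
\]
For $V_{n,\mu}$ we have $(f,m)=(2,n-1)$, so (\ref{eq:count}) equals $(1+t^2)^n(1+t)/(1-t)$. Here $\cB$ has rank $n$, and Proposition~\ref{prop:koszul}(c) gives
\[
\sum_{i,j}h_\mu(\cZ_{i,j})t^{2i+j}=(1+t^2)^n\Bigl(1+\frac{2t}{1-t}\Bigr)=\frac{(1+t^2)^n(1+t)}{1-t}.
\]
The two counts agree in each case. Lemma~\ref{la:degen} therefore gives (d), and Theorem~\ref{thm:main} is proved.

\begin{proof}[Proof of Theorems~\ref{ext} and~\ref{sym}]
Take $C=1$. By Lemma~\ref{la:H}, we only have to decompose the sheaves that have appeared, and then replace $\cO(-j)$ by $\Omega^j$ and $\cO/\pi^m$ by $V_{m,\mu}$.

Let $V=\Omega^{-n}$ with $n\geq1$. We saw in Section~\ref{sec:ext} that $\cA\cong U^{(1)}\otimes\cO(-1)$. The map $\eta:U\otimes\cO\to\cC(-1)$ is the evaluation map of $\cO(n-1)$, so its kernel is $\cO(-1)^{n-1}$. By (\ref{eq:phi}), $\cB$ is the Frobenius pullback of this kernel, which is $\cO(-2)^{n-1}$. Theorem~\ref{thm:main}(b)--(d) and Proposition~\ref{prop:koszul}(a) now give both formulas for $\Omega^{-n}$.

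The formula for $\lambda_t(\Omega^n)$ follows from $\Lambda^r(V^*)\cong\Lambda^r(V)^*$, and is trivial for $n=0$. The formula for $\sigma_t(\Omega^n)$ is Theorem~\ref{thm:main}(a).

Let $V=V_{n,\mu}$. Then $\cA=\cB_n(\cC)(1)$. By (\ref{eq:phi}), $\cB$ is $\cB_n(\cC(-1))$ if $\mu$ is not rational, and is $\cB_{n-1}(\cC(-1))$ if $\mu$ is rational. Lemma~\ref{la:split} decomposes these bundles, and $\dim\bar U=\dim U'=n-1$. This gives the formula for $\lambda_t$, and the formula for $\sigma_t$ when $\mu$ is not rational. When $\mu$ is rational, the summands $k_\mu$ in Proposition~\ref{prop:koszul}(c) contribute
\[
V_{1,\mu}\Bigl((1+t^2)^{n-1}t^3+(1+t^2)^n\frac{t^2}{1-t}\Bigr)=V_{1,\mu}(1+t^2)^{n-1}\frac{t^2+t^3}{1-t},
\]
as required.
\end{proof}

\section{Groups with Klein Four Sylow Subgroups}
\label{sec:sylow}

We first make the result explicit for $A=A_4$. If $M$ is a $kC$-module that is the sum of the characters $\psi_i$, write $[M,s]=\prod_i(1+\psi_is)$. Let $P$ now denote the permutation module for $A$ on the cosets of a subgroup of order 2. For a non-zero $u\in J/J^2$ spanning $\mu$, note that $W/uU=\cC|_\mu$.

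\begin{proposition}\label{prop:A4}
Let $V$ be a $kA_4$-module whose restriction to $G$ is indecomposable and not projective. The following formulas hold modulo projectives.
\begin{enumerate}
\item[(a)] If $V\res_G=\Omega^n$ with $n\ge0$, then
\[
\lambda_t(V)=(1+Vt)[W^{(1)},\Omega^{-1}t^2],\qquad\sigma_t(V)=\frac{1+Vt}{[U^{(1)},-t^2]}.
\]
\item[(b)] If $V\res_G=\Omega^{-n}$ with $n\ge1$, and $U_1=\ker(J/J^2\otimes U\to W)$, then
\[
\lambda_t(V)=(1+Vt)[U^{(1)},\Omega t^2],\qquad
\sigma_t(V)=\frac{[U_1^{(1)},\Omega^2t^2]}{[U^{(2)},-t^4]}\Bigl(1+Vt+P\frac{t^2}{1-t}\Bigr).
\]
\item[(c)] Suppose that $V\res_G=V_{n,\mu}$ with $n=2q+\eps$. Let $\chi$ be the character of $C$ on the line $\mu$, and twist $V$ by a character so that $C$ acts trivially on $\cC|_\mu$. Put
\begin{align*}
\alpha(s)&=(1+\chi^{q+1}\Omega s)^\eps\prod_{j=q+\eps}^{n-1}(1+\chi^js)\prod_{j=0}^{q-1}(1+\chi^{j+2}\Omega^2s),\\
\gamma&=Vt\prod_{j=0}^{n-2}(1+\chi^jt^2).
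\end{align*}
Then
\[
\lambda_t(V)=\alpha(\Omega^{-1}t^2)+\gamma,\qquad\sigma_t(V)=\frac{\alpha(\chi^2t^2)+\gamma}{[U^{(2)},-t^4]}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We follow the proof just given, now using Lemma~\ref{la:H} for $A_4$. Part (a) and the first formula of (b) need nothing new.

For the second formula of (b), the kernel of $\eta:U\otimes\cO\to\cC(-1)$ is $U_1\otimes\cO(-1)$. This is seen by taking sections after twisting by $\cO(1)$, since $J/J^2$ is self-dual. Hence $\cB\cong U_1^{(1)}\otimes\cO(-2)$. The sheaves $\cZ_{i,j}$ with $j\ge2$ are semisimple and supported on a free orbit, so their lengths determine them.

In (c), the coordinates $s_0$ and $s_1$ of Lemma~\ref{la:split} have characters $\chi^{-1}$ and $\chi$. So $\pi$ has character $\chi^2$, and $\cO(-1)|_\mu=\chi$. Consequently $W=\bigoplus_{j=0}^{n-1}\chi^{2j}$ and $U=\chi W$. For $\cQ=\cC$ the element $\zeta_j$ has character $\chi^{4j}=\chi^j$. Reading off the characters of the basis (\ref{eq:basis}) shows that the exterior powers of $\cB_n(\cC)$ have generating function $\alpha(s)$. Since $\cA=\cB_n(\cC)(1)$ and $\cB\cong\chi^2\otimes\cB_n(\cC)$, we obtain the terms of even degree.

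Under $\eta$, the kernel of $\delta|_\mu$ corresponds to the socle of $\cC(-1)$, and $U'$ corresponds to its radical. It follows that $\bar U^{(1)}\otimes\chi$ and $U'^{(1)}$ are both isomorphic to $\bigoplus_{j=0}^{n-2}\chi^j$. This gives the terms of odd degree.
\end{proof}

There are two other kinds of indecomposable $kA_4$-module. The projective ones are twists by characters of the permutation module on four points. Their powers are twists of the permutation modules on subsets and on monomials. The next lemma deals with the remaining kind.

\begin{lemma}\label{la:induced}
Let $M=V_{n,\mu}$, where $C$ does not fix $\mu$, and put $V=M\up^A$. Take the terms of $\lambda_t(M)$ that involve the modules $\Omega^j$, and replace $\Omega^j$ by $\Omega^{3j}$ and $t$ by $t^3$. Call the result $\theta$, regarded as a series for $A$. Then
\[
\lambda_t(V)=_{\proj}\theta+\tfrac13\bigl(\lambda_t(V\res_G)-\theta\res_G\bigr)\up^A .
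\]
The same formula holds with $\sigma_t$ in place of $\lambda_t$.
\end{lemma}

\begin{proof}
The graded modules $\Lambda(V)$ and $S(V)$ are tensor-induced from $\Lambda(M)$ and $S(M)$; see \cite[Section 2]{HS}. As $|A:G|=3$, tensor induction is additive modulo modules induced from $G$ \cite[Section 3.15]{Be}.

By Theorems~\ref{ext} and~\ref{sym}, each summand of $\Lambda(M)$ or $S(M)$ is free, or some $V_{m,\mu}$, or some $\Omega^j$. In the first two cases the tensor-induced module is projective, since $\mu$ differs from its conjugates. In the third case it restricts to $\Omega^{3j}$ modulo projectives, so it is $\Omega^{3j}\otimes\psi$ modulo projectives for some character $\psi$. It is stable under conjugation by $S_4$, which inverts $\psi$, so $\psi=1$.

Thus, modulo projectives, $\lambda_t(V)-\theta$ is induced from $G$. Finally, $N\res_G\up^A=3N$ for any $N$ induced from $G$.
\end{proof}

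The tensor products for $A_4$ are known \cite{Co1,Co2}. The projective part of a module is determined by its non-projective part and its Brauer character. So we have determined $\lambda_t$ and $\sigma_t$ for all $kA_4$-modules.

Now let $\Gamma$ be any finite group with Klein four Sylow 2-subgroups. The reduction that follows is standard; compare \cite{HK}. Consider the subgroups $H=Q\rtimes\langle h\rangle$ of $\Gamma$ in which $Q$ is a 2-group and $h$ has odd order. Conlon's induction theorem \cite[Section 5.6]{Be} states that $k=\sum_Ha_H\,k\up_H^\Gamma$ in the rational Green ring, for certain rational numbers $a_H$. Hence, for every $k\Gamma$-module $V$,
\[
\lambda_t(V)=\sum_Ha_H\,\lambda_t(V\res_H)\up^\Gamma,\qquad
\sigma_t(V)=\sum_Ha_H\,\sigma_t(V\res_H)\up^\Gamma .
\]
Let $Z$ be the centralizer of $Q$ in $\langle h\rangle$. It is central in $H$, and $H/Z$ is $1$, $C_2$, $G$ or $A_4$. Every character of $Z$ extends to $H$. So each indecomposable $kH$-module is $M\otimes\psi$, with $M$ a module for $H/Z$ and $\psi$ of dimension one. Since
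\[
\lambda_t(M\otimes\psi)=\lambda_{\psi t}(M),\qquad\sigma_t(M\otimes\psi)=\sigma_{\psi t}(M),
\]
and $C_2$ is a quotient of $G$, every term in the two sums above is given by our formulas.

\section{Invariants and Odd-Dimensional Summands}
\label{sec:inv}

Molien's formula does not apply to $G$, but Theorem~\ref{sym} provides a replacement. Define an additive function $\iota$ on the Green ring of $G$ by $\iota(kG)=0$ and
\[
\iota(\Omega^j)=\tfrac j2-\tfrac14\ \ (j>0),\qquad
\iota(\Omega^{-j})=\tfrac j2+\tfrac34\ \ (j\ge0),\qquad
\iota(V_{n,\mu})=\tfrac n2 .
\]

\begin{proposition}\label{prop:molien}
For any $kG$-module $V$, the Hilbert series of $S(V)^G$ is
\[
\tfrac14(1-t)^{-\dim V}+\iota(\sigma_t(V)).
\]
\end{proposition}

\begin{proof}
The list in Section~\ref{sec:klein} shows that $\dim M^G=\frac14\dim M+\iota(M)$ for each indecomposable $M$, hence for every $M$.
\end{proof}

For example, for $V=\Omega^n$ with $n\ge1$ the series is
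\[
\frac{1}{4(1-t)^{2n+1}}+\frac{3+(2n-1)t}{4(1-t^2)^{n+1}},
\]
and for $V=V_{n,\mu}$ with $\mu$ not rational it is
\[
\frac{1}{4(1-t)^{2n}}+\frac{4(1+t^2)^{\lfloor n/2\rfloor}-(1+t^2)^n+2n(t+t^2)(1+t^2)^{n-1}}{4(1-t^4)^n}.
\]

For cyclic 2-groups, the number of odd-dimensional summands of $\Lambda(V)$ is bounded in \cite[Section 11]{HS}. For $G$ we can give it exactly.

\begin{proposition}
If the $kG$-module $V$ has $o$ odd-dimensional indecomposable summands and $f$ free ones, then $\Lambda(V)$ has $2^{\frac12(\dim V+o)-f}$ odd-dimensional indecomposable summands.
\end{proposition}

\begin{proof}
By the rules for tensor products, the number of odd-dimensional summands is a ring homomorphism on the Green ring. So we may assume that $V$ is indecomposable. Setting $t=1$ in the formulas for $\lambda_t$ gives $2^{n+1}$ for $\Omega^{\pm n}$, $2^n$ for $V_{n,\mu}$, and 2 for $kG$.
\end{proof}

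\section{Remarks}

\noindent (a) The formulas are easy to use by hand.

\begin{example}
For $V_{5,\mu}$ we have $q=2$ and $\eps=1$. The non-projective part of $\Lambda^4(V_{5,\mu})$ is the second elementary symmetric function of $\Omega,\Omega,1,\Omega^{-1},\Omega^{-1}$. It has dimension 26, while $\Lambda^4(V_{5,\mu})$ has dimension 210. Hence
\[
\Lambda^4(V_{5,\mu})\cong\Omega^2\oplus2\Omega\oplus4k\oplus2\Omega^{-1}\oplus\Omega^{-2}\oplus46\,kG .
\]
In the same way, $S^4(\Omega^{-2})\cong2k\oplus2P\oplus14\,kG$.
\end{example}

\medskip

\noindent (b) The Adams operations defined by the exterior powers are obtained by taking the logarithmic derivative in Theorem~\ref{ext}. For instance, modulo projectives, $\psi^r_\Lambda(\Omega^{\pm n})=\Omega^{\pm nr}$ if $r$ is odd, and
\[
\psi_\Lambda^r(\Omega^{\pm n})=\Omega^{\pm nr}+2n(-1)^{r/2}\,\Omega^{\mp r/2}
\]
if $r$ is even. Bryant and Johnson \cite{BJ} showed that these operations are periodic in $r$ only when the Sylow subgroups are cyclic.

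\medskip

\noindent (c) The assumption that $k$ is algebraically closed is harmless. Exterior and symmetric powers commute with extension of scalars, and modules that become isomorphic over an extension field are isomorphic.

\medskip

\noindent (d) By Chouinard's theorem \cite{Ch}, a module is projective if and only if its restriction to every elementary abelian 2-subgroup is projective. Theorems~\ref{ext} and~\ref{sym} therefore decide when $\Lambda^r(V)$ or $S^r(V)$ is projective for any finite group of 2-rank at most two. This includes the dihedral and semidihedral groups, for which the full decomposition remains open.

\end{document}
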